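\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{algo}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\bbn}{\mathbb N}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbf}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wit}{\widetilde}
\newcommand{\scc}{\textsc{c}}
\newcommand{\gauss}[2]{\left[\!\!\left[\begin{matrix}#1\\#2\end{matrix}\right]\!\!\right]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

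\title[Asymptotic formulas for the canonical basis]
{Asymptotic formulas for the canonical basis of quantum affine $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_{B,A}(v)$ be the PBW coefficients of the canonical basis of the Ringel--Hall algebra of a cyclic quiver; they are affine Kazhdan--Lusztig polynomials. For every rank and every Loewy length, we determine the exponential growth rate of $p_{mB,mA}(1)$ for all degenerations $B$ of a module $A$ which contains every indecomposable of at most that length. The rate is the minimum of a convex function built from a formal factorisation of two explicit families of polynomials, with no use of the Kazhdan--Lusztig recursion. The same formula holds for the composition multiplicities of standard modules over quantum loop algebras of types $A$, $D$, $E$, and hence for the canonical bases of all Dynkin quivers. As an application, the Kleshchev--Ram conjecture, which is false, holds in every characteristic up to a subexponential factor along all interior rays.
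\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

The Ringel--Hall algebra of the cyclic quiver with $n$ vertices is the positive part of quantum affine $\gl_n$; see \cite{DDF}. Its canonical basis elements $\scc_A=\sum_Bp_{B,A}\wit u_B$ are indexed by nilpotent representations. The coefficients $p_{B,A}$ describe the local intersection cohomology of orbit closures and, suitably normalised, are Kazhdan--Lusztig polynomials of affine symmetric groups \cite{Lu90,He}. Their values at $v=1$ are composition multiplicities for affine Hecke algebras and quantum loop algebras.

Few of these coefficients are known explicitly. Lusztig \cite{Lu90} and Xi \cite{Xi} treated the quivers of type $A_2$ and $A_3$. Du and Zhao \cite{DZ} proposed to cut the basis into slices according to Loewy length and periodicity, and to compute a whole slice at once, with the multiplicities of the indecomposable summands as parameters. Using the multiplication formula of Du and Fu \cite{DF15}, they did this for $n=2$ and Loewy length at most $2$. Some entries of the inverse matrix in the completely periodic case were recently found by Ma \cite{Ma}. For a general slice one has recursions and alternating sums such as Brenti's \cite{Br}, and these do not reveal how large a coefficient is.

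In this paper, we solve the problem asymptotically, at $v=1$, for all $n$ and all Loewy lengths. The radical series and the socle series of a module give two monomial bases, which are governed by two explicit families of polynomials $F^+_{i,j}$ and $F^-_{i,j}$. A factorisation depending on $A$ (Algorithm \ref{algo}) produces a third family of series $F_{i,j}$. Our main result, Theorem \ref{main}, states that
\begin{equation}\label{intro}
\lim_{m\to\infty}\frac1m\log p_{mB,mA}(1)=\min_{y>0}\ \log\frac{\prod F_{i,j}(y)^{b_{i,j}}}{\prod y_{i,j}^{d_{i,j}}},
\end{equation}
where the $d_{i,j}$ are the amounts by which the ranks of paths drop from $A$ to $B$. In fact, a single coefficient of $\prod F_{i,j}^{mb_{i,j}}$ is an upper bound for $p_{mB,mA}(1)$ and equals it up to a factor $e^{o(m)}$. The estimate is uniform in the interior of a slice (Corollary \ref{uniform}), and in the polynomial case it is exact up to a bounded factor away from finitely many walls (Proposition \ref{sharp}). We then show that, for a linear quiver, the rate does not depend on the characteristic (Theorem \ref{modular}), although the multiplicities themselves do \cite{Wi}. Finally, we prove the formula for all simply-laced quantum loop algebras (Theorem \ref{loop}). Two restrictions should be stated at once. We consider only the values at $v=1$, and we assume that $A$ contains every indecomposable module allowed in the slice. The degeneration $B$ in \eqref{intro} is arbitrary.

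The closest earlier results are those of Tate--Zelditch \cite{TZ} and Postnova--Reshetikhin \cite{PR} on multiplicities in large tensor powers for a simple Lie algebra. They rest on the Weyl character formula, which has no known counterpart here. Other growth problems in Kazhdan--Lusztig theory are studied in \cite{COT} (powers of a basis element of an affine Hecke algebra) and \cite{GLTV} (lower bounds for $\mu$-coefficients as the rank grows). Our substitute for the Weyl formula is that a dual canonical basis element with large generic multiplicities is, to any given order and in the right coordinates, a monomial times a fixed series. The ideas behind this come from cluster theory, though no result from that theory is used. The factorisation is modelled on the wall-crossing of Kontsevich and Soibelman \cite{KS}. Reading Laurent coefficients as structure constants is familiar for the theta functions of \cite{GHKK}, and the use of two opposite expansions is inspired by Qin \cite{Qi}. The device of inserting a fixed auxiliary factor and removing it at negligible cost is in the spirit of Strassen \cite{St}.

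The paper is organised as follows. In \S2 and \S3 we recall the canonical basis and extract a stability property of the two monomial bases from the multiplication formula. The algorithm and the main theorem are given in \S4, and the theorem is proved in \S5. The refinements are in \S6 and quantum loop algebras are treated in \S7. An elementary lemma on large powers is proved in the Appendix.

\tableofcontents

\subsection*{Notation}
Let $\bbn=\{0,1,2,\ldots\}$. For a finite set $X$, the standard basis of $\bbz^X$ is $(\ve_x)_{x\in X}$, and for $e\in\bbn^X$ we put $|e|=\sum e_x$ and $y^e=\prod y_x^{e_x}$. The coefficient of $y^e$ in a power series $G$ is $[y^e]G$, and $\fm$ is the ideal of series with integer coefficients and zero constant term. For a family $G=(G_s)$ of series in $1+\fm$ and an integer vector $B=(b_s)$, we put $G^B=\prod G_s^{b_s}$.

Limits in $\bbz((v^{-1}))$ are taken in the $v^{-1}$-adic topology, and $\bar v=v^{-1}$. We write $\gauss cu$ for the Gaussian polynomial in $v^2$. Its conjugate $\overline{\gauss cu}=v^{-2u(c-u)}\gauss cu$ converges when $u$ is fixed and $c\to\infty$.

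\section{Ringel--Hall algebras of cyclic quivers and their canonical bases}

Let $\Delta(n)$, $n\ge2$, be the quiver with vertices $\bbz/n\bbz$ and arrows $i\to i+1$. A \emph{segment} is a pair of integers $(i,j)$ with $i<j$, taken modulo $(n,n)$. It labels the indecomposable nilpotent representation $M^{i,j}$ with composition factors $S_i,\ldots,S_{j-1}$, read from the top. A finitely supported family $A=(a_{i,j})$ of nonnegative integers labels $M(A)=\bigoplus a_{i,j}M^{i,j}$. Put $[A,B]=\dim\Hom(M(A),M(B))$ and extend this bilinearly. We write $B\le A$ if $M(A)$ degenerates to $M(B)$. Regarding $A$ as a periodic $\bbz\times\bbz$ matrix, let
\[
\sigma_{i,j}(A)=\sum_{s\le i,\ t\ge j}a_{s,t}\qquad(i<j).
\]
By \cite[Theorem 6.2]{DF10}, $B\le A$ if and only if $\sigma_{i,j}(B)\le\sigma_{i,j}(A)$ for all $i<j$, with equality when $j=i+1$.

A \emph{window} is a finite set $\cS$ of segments which is closed under taking subsegments. The main example is the set of all segments of length $j-i\le l$; then $\bbn^\cS$ labels the union of the slices of Loewy length at most $l$. Another is $\{(i,j)\mid1\le i<j\le n\}$, which gives all representations of the linear quiver of type $A_{n-1}$. Fix a window $\cS$, and call $A\in\bbn^\cS$ \emph{full} if all its entries are positive.

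Let $\cT\subseteq\cS$ consist of the segments of length at least $2$. Define a linear map $\partial:\bbz^\cT\to\bbz^\cS$ and a bilinear form $\omega:\bbz^\cS\times\bbz^\cT\to\bbz$ by
\[
\partial\ve_{i,j}=\ve_{i,j}+\ve_{i+1,j-1}-\ve_{i,j-1}-\ve_{i+1,j},\qquad
\omega(A,d)=\sum_{(i,j)\in\cT}d_{i,j}(a_{i+1,j}-a_{i,j-1}),
\]
where $\ve_{i,i}=0$. Note that $\sigma_s(\partial\ve_t)=\delta_{s,t}$, that $A$ is determined by the numbers $\sigma_s(A)$, and that a module $A$ lies in $\bbn^\cS$ if and only if $\sigma_s(A)=0$ for all $s\notin\cS$. Hence $\partial$ is injective, $\bbn^\cS$ is closed under degeneration and, for $A,B\in\bbn^\cS$,
\begin{equation}\label{order}
B\le A\iff A=B+\partial d\ \text{ for some }d\in\bbn^\cT.
\end{equation}
In this case $d_t=\sigma_t(A)-\sigma_t(B)$.

The twisted Ringel--Hall algebra of $\Delta(n)$ has the $\bbz[v,v^{-1}]$-basis $\wit u_A=v^{[A,A]-\dim M(A)}u_A$; we follow the conventions of \cite[\S5]{DZ}. Its bar involution is a ring automorphism fixing the elements $\wit u_\alpha$ attached to the semisimple modules of dimension vector $\alpha$. The canonical basis element $\scc_A=\sum_{B\le A}p_{B,A}\wit u_B$ is bar invariant and corresponds to the intersection complex of the orbit closure of $M(A)$ \cite{Lu91,VV99}. This complex has a nonzero stalk at every point of its support. Thus
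\begin{itemize}
\item[(P1)] $p_{A,A}=1$, and $p_{B,A}$ is a nonzero element of $v^{-1}\bbn[v^{-1}]$ for $B<A$.
\end{itemize}

Let $R=\bbz[x_s\mid s\in\cS]$ and define a basis $\{L_A\mid A\in\bbn^\cS\}$ of $R$ by
\[
x^B=\sum_{A\in\bbn^\cS,\ A\ge B}p_{B,A}(1)L_A.
\]
We write $[f:L_A]$ for the coefficient of $L_A$ in $f\in R$. We shall use the following well-known positivity:
\begin{itemize}
\item[(P2)] $L_CL_{C'}\in L_{C+C'}+\sum_{A>C+C'}\bbn L_A$.
\end{itemize}
Indeed, at $v=1$ the comultiplication is $u_A\mapsto\sum_{B+C=A}u_B\otimes u_C$. So the dual of the Hall algebra is the polynomial ring on all segments, with $x^B$ dual to $u_B$ and $L_A$ dual to $\scc_A$ \cite{LTV}, and $R$ is its quotient by the span of the $L_A$ with $A\notin\bbn^\cS$. The comultiplication is induced by Lusztig's restriction functor, which takes intersection complexes to semisimple complexes, and its structure constants in the canonical basis lie in $\bbn[v,v^{-1}]$ \cite{Lu91}. The leading term in (P2) follows from triangularity. An immediate consequence is
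\begin{equation}\label{super}
p_{B+B',A+A'}(1)\ge p_{B,A}(1)\,p_{B',A'}(1).
\end{equation}

\section{Two monomial bases and the multiplication formula}

Take variables $y_t$ for $t\in\cT$ and set $y_t=0$ for all other segments $t$. For $(i,j)\in\cS$, define the polynomials
\begin{equation}\label{Fpm}
F^+_{i,j}=\sum_{0\le\lambda_{i+1}\le\cdots\le\lambda_j}\ \prod_{m=i+1}^{j}\prod_{c=1}^{\lambda_m}y_{i-c,m},\qquad
F^-_{i,j}=\sum_{\lambda_i\ge\cdots\ge\lambda_{j-1}\ge0}\ \prod_{m=i}^{j-1}\prod_{c=1}^{\lambda_m}y_{m,j+c}.
\end{equation}
They have constant term $1$.

\begin{prop}\label{stable}
For each sign $\pm$, there are $h^\pm_{B,A},g^\pm_{B,A}\in\bbn[v,v^{-1}]$, indexed by $B\le A$ in $\bbn^\cS$, with the following properties.
\begin{itemize}
\item[\rm(P3)] $h^\pm_{B,A}=\sum_{B\le C\le A}p_{B,C}\,g^\pm_{C,A}$, the $g^\pm_{C,A}$ are bar invariant, and $g^\pm_{A,A}=1$.
\item[\rm(P4)] $h^\pm_{B,B+\partial d}(1)=[y^d](F^\pm)^B$.
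\item[\rm(P5)] For fixed $d\in\bbn^\cT$, the element $v^{\mp\omega(B,d)}h^\pm_{B,B+\partial d}$ converges in $\bbz((v^{-1}))$ as all entries of $B\in\bbn^\cS$ tend to infinity.
\end{itemize}
\end{prop}

\begin{proof}
We first treat the sign $+$. Let $\alpha_k$ be the dimension vector of $\rad^{k-1}M(A)/\rad^kM(A)$ and write
\[
m^+_A=\wit u_{\alpha_1}\wit u_{\alpha_2}\cdots=\sum_Bh^+_{B,A}\wit u_B=\sum_Cg^+_{C,A}\scc_C.
\]
This bar invariant monomial corresponds to the direct image of the shifted constant sheaf under the resolution of the orbit closure of $M(A)$ by flags of type $(\alpha_k)$. So (P3) and the positivity of $g^+$ follow from the decomposition theorem (see \cite[\S3]{VV99}). Moreover,
\[
h^+_{B,A}=v^{[A,A]-[B,B]}\varphi_{B,A}(v^2),
\]
where $\varphi_{B,A}(q)$ counts the filtrations $M(B)=M_0\supseteq M_1\supseteq\cdots$ over $\bbf_q$ with $M_{k-1}/M_k$ semisimple of dimension vector $\alpha_k$.

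Up to isomorphism, a submodule of $M(C)$ with semisimple quotient is obtained by keeping $u_{i,j}$ of the summands $M^{i,j}$, for some $0\le u_{i,j}\le c_{i,j}$, and replacing the others by their radicals. The multiplication formula, in the form given in \cite[\S3]{DZ}, says that the number of such submodules is the value at $v^2=q$ of
\begin{equation}\label{mult}
\prod_{(i,j)}v^{2u_{i,j}\sum_{i<m\le j}(c_{i,m}-u_{i,m})}\ \overline{\gauss{c_{i,j}}{u_{i,j}}}.
\end{equation}
Let $c^k$ and $u^k$ be these data for the $k$th step $M_{k-1}\supseteq M_k$. Then
\begin{equation}\label{rec}
c^1=B,\qquad c^{k+1}_{i,j}=u^k_{i,j}+c^k_{i-1,j}-u^k_{i-1,j}.
\end{equation}

To see which sequences $u=(u^k)$ contribute, give the weight $z_{k,i}$ to a composition factor $S_i$ removed at step $k$. A summand $M^{i,j}$ which is never kept has weight $r_{i,j}=z_{1,i}z_{2,i+1}\cdots z_{j-i,j-1}$. So a filtration has type $(\alpha_k)$ exactly when its weight is $r^A$. The $r_{i,j}$ are multiplicatively independent, and $r^{\partial\ve_{i,j}}=z_{j-i,j-1}/z_{j-i-1,j-1}$ for every segment of length at least $2$. Keeping a copy of $M^{i,j}$ at step $k$ postpones each of its factors by one step, and so multiplies the weight by $\prod_{i<m\le j}r^{\partial\ve_{i-k,m}}$. Hence, if $A=B+\partial d$, the condition on $u$ is
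\begin{equation}\label{delay}
\sum_{k\ge1}\sum_{(i,j)}u^k_{i,j}\sum_{i<m\le j}\ve_{i-k,m}=d.
\end{equation}

At $v=1$, the expression \eqref{mult} is the number of ways to choose the summands that are kept. So $\varphi_{B,A}(1)$ counts the ways to choose, independently for each summand of $M(B)$, strictly increasing removal steps for its factors, with total weight $r^A$. If the factor $S_{m-1}$ of $M^{i,j}$ is postponed by $\lambda_m$ steps, the weight is multiplied by $\prod_{c=1}^{\lambda_m}r^{\partial\ve_{i-c,m}}$. Comparing with \eqref{Fpm} gives (P4).

Now fix $d$. Equation \eqref{delay} has finitely many solutions $u$, and they do not depend on $B$. For each of them, \eqref{rec} shows that $c^k_{i,m}-b_{i-k+1,m}$ is independent of $B$. If $u^k_{i,j}\ne0$, then $(i-k,j)\in\cT$, so $(i-k+1,j)\in\cS$ and $c^k_{i,j}\to\infty$. Thus every solution satisfies $u^k\le c^k$ for large $B$, and its conjugate Gaussian polynomials converge. By \eqref{delay}, the total exponent of $v$ in the product of the expressions \eqref{mult} is
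\[
2\sum_{(i,j)\in\cT}d_{i,j}b_{i+1,j}+\text{a constant depending only on }u.
\]
On the other hand, the almost split sequences $0\to M^{i+1,j}\to M^{i,j}\oplus M^{i+1,j-1}\to M^{i,j-1}\to0$ give $[B,\partial\ve_{i,j}]=-b_{i,j-1}$ and $[\partial\ve_{i,j},B]=-b_{i+1,j}$. Therefore
\[
[A,A]-[B,B]=-\sum_{(i,j)\in\cT}d_{i,j}(b_{i+1,j}+b_{i,j-1})+[\partial d,\partial d].
\]
The two exponents add up to $\omega(B,d)$ plus a constant, which proves (P5).

For the sign $-$, use vector space duality, which acts on segments by $(i,j)\mapsto(-j,-i)$. It takes windows to windows and identifies orbit closures, so it preserves the $p_{B,A}$. It commutes with $\partial$, changes the sign of $\omega$ and interchanges the two formulas \eqref{Fpm}. The assertions follow, with $m^+_A$ replaced by the monomial $m^-_A$ of the socle series.
\end{proof}

\section{A factorisation algorithm and the asymptotic formula}

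Fix $B\le A$ in $\bbn^\cS$ with $A$ full, and write $A=B+\partial d$. Let $\cT'=\supp d$, and from now on set $y_t=0$ for $t\notin\cT'$. The lattice
\[
\Gamma=\bbz^{\supp B}+\partial\bbz^{\cT'}\subseteq\bbz^\cS
\]
contains $A$ and $B$, and equals $\bbz^\cS$ if $B$ is full. Call $e\in\bbn^{\cT'}$ \emph{null} if $\omega(\Gamma,e)=0$. Choose $E\in\Gamma\otimes\bbr$ such that $\omega(E,e)\neq0$ for every $e$ which is not null; this excludes only countably many hyperplanes. Write $e\succ0$ (resp., $e\prec0$) if the pair $(\omega(A,e),\omega(E,e))$ is lexicographically positive (resp., negative). Thus $E$ only breaks ties. Write $e\succeq0$ (resp., $e\preceq0$) to allow null vectors as well.

For a family $G=(G_s)_{s\in\cS}$ in $1+\fm$, let $G^\partial y$ denote the substitution $y_t\mapsto y_tG^{\partial\ve_t}$.

\begin{algo}\label{algo}
There are unique families $U=(U_s)_{s\in\cS}$ and $V=(V_s)_{s\in\cS}$ in $1+\fm$ such that $U_s-1$ involves only monomials $y^e$ with $e\succ0$, $V_s$ involves only monomials with $e\preceq0$, and
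\begin{equation}\label{RH}
U_s\cdot F^+_s(U^\partial y)=V_s\cdot F^-_s(V^\partial y)\qquad(s\in\cS).
\end{equation}
They are found degree by degree. Suppose they are known below degree $N$. In degree $N$, equation \eqref{RH} expresses the component of $U_s-V_s$ in terms of known quantities. Assign its monomials with $e\succ0$ to $U_s$ and the others to $-V_s$. The output is the family $F=(F_s)$, where $F_s$ is the common value in \eqref{RH}.
\end{algo}

The algorithm uses only the polynomials \eqref{Fpm} and the signs of the vectors $e$. Put
\[
\nu_m=[y^{md}]F^{mB}\qquad(m\ge1).
\]

\begin{thm}\label{main}
Let $B\le A$ in $\bbn^\cS$ with $A$ full, and let $F$ be the output of Algorithm \ref{algo}.
\begin{itemize}
\item[\rm(1)] The series $F_s$ with $b_s>0$ have nonnegative coefficients, and $p_{mB,mA}(1)\le\nu_m$ for all $m\geq1$.
\item[\rm(2)] The following limits exist and are finite, and the minimum is attained:
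\[
\lim_{m\to\infty}\frac1m\log p_{mB,mA}(1)=\lim_{m\to\infty}\frac1m\log\nu_m
=\min_{y\in\bbr_{>0}^{\cT'}}\Big(\sum_{s\in\supp B}b_s\log F_s(y)-\sum_{t\in\cT'}d_t\log y_t\Big).
\]
Here a divergent series has the value $+\infty$.
\end{itemize}
\end{thm}

We denote the common value by $\rho(B,A)$. The function to be minimised is convex in $\log y$. By Lemma \ref{powers}, truncating $F^B$ gives finite convex problems whose minima increase to $\rho(B,A)$. The theorem will be proved in the next section, after two examples.

\begin{exam}\label{ex1}
Let $n=2$, let $\cS$ consist of the segments of length at most $2$, and suppose $a_{1,2}>a_{2,3}$. Put $y=y_{1,3}$ and $y'=y_{2,4}$, so that $\ve_{1,3}\prec0$ and $\ve_{2,4}\succ0$. All series attached to $(1,3)$ and $(2,4)$ are equal to $1$, and the others are as follows:
\[
\begin{array}{c|ccccc}
s&F^+_s&F^-_s&U_s&V_s&F_s\\ \hline
(1,2)&1+y'&1+y&(1+y')^{-1}&(1+y)^{-1}&1\\
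(2,3)&1+y&1+y'&1+y'&1+y&(1+y)(1+y')
\end{array}
\]
Hence $\nu_m=\binom{mb_{2,3}}{md_{1,3}}\binom{mb_{2,3}}{md_{2,4}}$. When $d_{2,4}=0$, this is exactly the value of the coefficient found in \cite[\S8]{DZ}.
\end{exam}

\begin{exam}\label{ex2}
Let $\cS=\{(i,j)\mid1\le i<j\le n\}$, with $n$ arbitrary, and suppose $a_{i+1,j}>a_{i,j-1}$ for all $(i,j)\in\cT$. Then every nonzero $e$ satisfies $e\succ0$. So $V=1$ and $F$ is the family $F^-$ of \eqref{Fpm}.
\end{exam}

\section{Proof of Theorem \ref{main}}

The proof uses only \eqref{order} and (P1)--(P5). Given $N$ and $K$, call $H\in\Gamma$ \emph{$(N,K)$-deep} if all its entries are at least $K$ and, for all $e\in\bbn^{\cT'}$ with $|e|\le N$,
\[
\omega(H,e)\ge K\ \text{ if }e\succ0,\qquad\omega(H,e)\le-K\ \text{ if }e\prec0.
\]
Such vectors exist. Take $E'\in\Gamma$ within a bounded distance of a large positive multiple of $E$. Then, since $A$ is full,
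\begin{equation}\label{deep}
H=\mu A+E'
\end{equation}
is $(N,K)$-deep for all sufficiently large integers $\mu$. Adding $A$ preserves $(N,K)$-depth, and adding a fixed element of $\Gamma$ changes $K$ by a bounded amount. For fixed $N$, we say that a statement holds \emph{for deep $H$} if, for some $K$, it holds for all $(N,K)$-deep $H$.

\begin{lem}\label{support}
Let $e\in\bbn^{\cT'}$ with $|e|\le N$. For deep $H$, we have $g^+_{H,H+\partial e}=0$ if $e\prec0$, and $g^-_{H,H+\partial e}=0$ if $e\succ0$. If $e$ is null, then $g^+_{H,H+\partial e}$ is independent of $H$ for deep $H$.
\end{lem}

\begin{proof}
Put $P_e(H)=v^{-\omega(H,e)}p_{H,H+\partial e}$ and $G_e(H)=v^{-\omega(H,e)}g^+_{H,H+\partial e}$. We show by induction on $|e|$ that both converge in $\bbz((v^{-1}))$ when $H$ is $(N,K)$-deep and $K\to\infty$. This is clear for $e=0$. By (P3),
\[
v^{-\omega(H,e)}h^+_{H,H+\partial e}=\sum_{e'+e''=e}v^{\omega(\partial e',e'')}P_{e'}(H)\,G_{e''}(H+\partial e').
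\]
So, for $e\ne0$, (P5) and induction show that $P_e+G_e$ converges. Abbreviate $p=p_{H,H+\partial e}$ and $g=g^+_{H,H+\partial e}$. Recall that $p$ has negative degree and that $g$ is bar invariant.

If $e\succ0$, then $P_e\to0$, and so $G_e$ converges. If $e\prec0$, then the degree of $p+g=v^{\omega(H,e)}(P_e+G_e)$ tends to $-\infty$. Hence $g$ eventually has negative degree, so it vanishes, and $P_e$ converges. If $e$ is null, then $p+g$ converges. Its part of nonnegative degree is therefore eventually constant. This part determines $g$, so $g$ is eventually constant and $p$ converges.

This proves the assertions for $g^+$. Replacing $\omega$ by $-\omega$ gives the assertion for $g^-$.
\end{proof}

Let $G=(G_s)$ be a family in $1+\fm$, let $C\in\bbn^\cS$, and let $f=\sum_{e\in\bbn^\cT}f_ex^{C+\partial e}\in R$. Put
\[
\langle f\rangle^G_C=\sum_{e\in\bbn^{\cT'}}f_e\,y^eG^{C+\partial e},\qquad\Lambda^G_C=\langle L_C\rangle^G_C\in1+\fm.
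\]
Then $\langle ff'\rangle^G_{C+C'}=\langle f\rangle^G_C\langle f'\rangle^G_{C'}$, and
\begin{equation}\label{expand}
\langle f\rangle^G_C=\sum_{e\in\bbn^{\cT'}}[f:L_{C+\partial e}]\,y^e\Lambda^G_{C+\partial e}.
\end{equation}
We write $\Lambda^\pm_C$ when $G=F^\pm$. By \eqref{RH},
\begin{equation}\label{change}
\Lambda^F_C=U^C\Lambda^+_C(U^\partial y)=V^C\Lambda^-_C(V^\partial y).
\end{equation}

\begin{prop}\label{local}
Fix $N$.
\begin{itemize}
\item[\rm(1)] There is $W\in1+\fm$ such that $\Lambda^F_H\equiv W\pmod{\fm^{N+1}}$ for deep $H$.
\item[\rm(2)] Let $C\in\Gamma\cap\bbn^\cS$ and let $f$ be as above. Then, for deep $H$ and all $e\in\bbn^{\cT'}$ with $|e|\le N$,
\[
[fL_H:L_{H+C+\partial e}]=[y^e]\langle f\rangle^F_C.
\]
\end{itemize}
\end{prop}

\begin{proof}
We work modulo $\fm^{N+1}$. For deep $H$, all $H+\partial e$ with $|e|\le N$ lie in $\bbn^\cS$. So (P3) and (P4) give
\[
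\Lambda^\pm_H\equiv\sum_{|e|\le N}g^\pm_{H,H+\partial e}(1)\,y^e.
\]
By Lemma \ref{support}, $\Lambda^+_H$ involves only exponents $e\succeq0$, and its null part $W$ is independent of $H$. Since the $U_s-1$ involve only exponents $e\succ0$, the first equality in \eqref{change} shows that $\Lambda^F_H-W$ involves only exponents $e\succ0$. Likewise, $\Lambda^-_H$ and the $V_s$ involve only exponents $e\preceq0$. So the second expression in \eqref{change} shows that $\Lambda^F_H$ involves only exponents $e\preceq0$. This proves (1).

By \eqref{expand} and (1), we have $\langle f\rangle^F_C\,W\equiv\sum_e[fL_H:L_{H+C+\partial e}]\,y^eW$ for deep $H$. Cancelling the unit $W$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (P1) and (P2), the products $L_CL_H$ and $x_sL_H$ are nonnegative combinations of basis elements. Since $N$ is arbitrary, Proposition \ref{local}(2) shows that $\Lambda^F_C$ has nonnegative coefficients for all $C\in\Gamma\cap\bbn^\cS$, and that the same holds for $F_s$ when $s\in\supp B$. Now \eqref{expand} gives
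\begin{equation}\label{upper}
F^{mB}=\sum_ep_{mB,mB+\partial e}(1)\,y^e\Lambda^F_{mB+\partial e}.
\end{equation}
Taking the coefficient of $y^{md}$ proves (1).

By \eqref{super} and Fekete's lemma, the limit $\rho=\lim\frac1m\log p_{mB,mA}(1)$ exists. It is finite, because $p_{mB,mA}(1)\le h^+_{mB,mA}(1)\le\prod_sF^+_s(1,\ldots,1)^{mb_s}$. Similarly, $\nu_m\ge1$ is supermultiplicative, so $\lim\frac1m\log\nu_m$ exists, and it is at least $\rho$ by (1).

For the converse, fix $j\ge1$ and take $N=j|d|$. Apply Proposition \ref{local}(2) to $f=x^{jB}$ and $e=jd$. It gives a $K$ such that $[x^{jB}L_H:L_{H+jA}]=\nu_j$ for all $(N,K)$-deep $H$. As $H+jA$ is again $(N,K)$-deep, positivity yields
\begin{equation}\label{walk}
[x^{ijB}L_H:L_{H+ijA}]\ge\nu_j^{\,i}\qquad\text{for all }i\ge1.
\end{equation}
It remains to remove the auxiliary factor $L_H$. Take $H=\mu A+E'$ as in \eqref{deep}, and write $E'=E_1+\partial e_1$ with $E_1\in\bbz^{\supp B}$ and $e_1\in\bbz^{\cT'}$. Choose $\mu$ so large that $\mu B\pm E_1$, $\mu A\pm E'$ and $\mu d\pm e_1$ have nonnegative entries. Then $\mu B\pm E_1\le\mu A\pm E'$ by \eqref{order}. By (P1), $x^{\mu B+E_1}$ contains $L_H$ and $x^{\mu B-E_1}$ contains $L_{\mu A-E'}$. From
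\[
x^{(2\mu+ij)B}=x^{\mu B-E_1}\cdot x^{ijB}\cdot x^{\mu B+E_1},
\]
together with \eqref{walk} and (P2), we obtain
\begin{equation}\label{lower}
p_{(2\mu+ij)B,\,(2\mu+ij)A}(1)\ge\nu_j^{\,i}.
\end{equation}
Here $\mu$ depends on $j$ but not on $i$. Letting $i\to\infty$ gives $\rho\ge\frac1j\log\nu_j$. Since $j$ is arbitrary, the two limits are equal.

Finally, let $t\in\cT'$. Since $A$ is full, we have $jA\pm\partial\ve_t\in\bbn^\cS$ and $jB\le jA\pm\partial\ve_t$ for large $j$. By (P1) and \eqref{upper}, the coefficients of $F^{jB}$ at $jd$ and $jd\pm\ve_t$ are then nonzero. So Lemma \ref{powers}, applied to $G=F^B$, gives the last equality in (2).
\end{proof}

\section{Uniformity, sharp orders and positive characteristic}

We first pass from single rays to the interior of a slice.

\begin{cor}\label{uniform}
For every $\delta>0$, we have
\[
\log p_{B,A}(1)=\rho(B,A)+o(|B|)\qquad(|B|\to\infty),
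\]
uniformly over the pairs $A=B+\partial d$ for which all entries of $A,B\in\bbn^\cS$ and $d\in\bbn^\cT$ are at least $\delta|B|$.
\end{cor}

\begin{proof}
Regard $p(1)$ and $\rho$ as functions of $(B,d)$, and let $\Omega$ be the open cone on which $B$, $d$ and $B+\partial d$ have positive entries. By \eqref{super}, $\log p(1)\le\rho$, and $\rho$ is nonnegative, homogeneous and superadditive on the integer points of $\Omega$. So $\rho$ extends to a continuous concave function on $\Omega$.

We have $|d|=O(|B|)$ by (P4). By compactness, it is enough to consider a sequence of integer points $w=(B,d)$ such that $|B|\to\infty$ and $w/|B|$ tends to some $\xi\in\Omega$. Let $\epsilon>0$. Choose a narrow simplicial cone with integer generators $w_i\in\Omega$ such that $\xi=\sum\xi_iw_i$, with all $\xi_i>0$ and $\sum\xi_i\rho(w_i)\ge\rho(\xi)-\epsilon$. Write $w=\sum\lambda_iw_i$. The remainder $w-\sum\lfloor\lambda_i\rfloor w_i$ is an integer point of the closed cone, so $p(1)\ge1$ there. By \eqref{super}, the logarithm of $p(1)$ at $w$ is at least $\sum\lambda_i\rho(w_i)-o(|B|)$. Dividing by $|B|$ and letting $\epsilon\to0$ completes the proof.
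\end{proof}

When the series is a polynomial, we can also find the subexponential factor. This applies to Example \ref{ex1} with $B$ full, and to Example \ref{ex2}.

\begin{prop}\label{sharp}
In Theorem \ref{main}, suppose that $F^B$ is a polynomial, of degree $N$, and that $\omega(A,e)\ne0$ for every $e\in\bbn^{\cT'}$ with $|e|\le N$ which is not null. Then the ratio of $p_{mB,mA}(1)$ to $m^{-|\cT'|/2}\exp(m\rho(B,A))$ is bounded above and below by positive constants.
\end{prop}

\begin{proof}
At the minimising point $y$, the terms of $F^B$ define a finitely supported probability distribution on $\bbn^{\cT'}$ with mean $d$. By the last paragraph of \S5, the differences of points of its support generate $\bbz^{\cT'}$. So the local central limit theorem gives $\nu_m\sim c\,m^{-|\cT'|/2}\exp(m\rho(B,A))$ with $c>0$. This proves the upper bound.

The number $\nu_m$ is the total weight of the sequences $(e_1,\ldots,e_m)$ with sum $md$, a sequence having weight $\prod_k[y^{e_k}]F^B$. Given $\epsilon,K'>0$, call a sequence good if $\|e_1+\cdots+e_k-kd\|_\infty\le\epsilon k+K'$ for all $k$. By Hoeffding's inequality for sampling without replacement \cite{Ho}, a random rearrangement of a given sequence fails to be good with probability at most $2|\cT'|\sum_{k\ge1}\exp(-2(\epsilon k+K')^2/(kN^2))$. This is less than $\frac12$ if $K'$ is large in terms of $\epsilon$. The good sequences then have total weight at least $\nu_m/2$.

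Let $K$ be given by Proposition \ref{local}(2) for $f=x^B$. By the assumption on $A$, we may choose $\epsilon$ so small, and then $H$ so deep, that all the vectors
\[
H+kB+\partial(e_1+\cdots+e_k)=H+kA+\partial(e_1+\cdots+e_k-kd)
\]
attached to good sequences are $(N,K)$-deep. Hence $[x^{mB}L_H:L_{H+mA}]\ge\nu_m/2$ for all $m$. As in the proof of \eqref{lower}, this gives $p_{(2\mu+m)B,(2\mu+m)A}(1)\ge\nu_m/2$ for a fixed $\mu$.
\end{proof}

Now let $\cS=\{(i,j)\mid1\le i<j\le n\}$ and let $\bbf$ be any field. With the grading forgotten, the Grothendieck ring of finite dimensional graded modules over the Khovanov--Lauda--Rouquier algebras of type $A_{n-1}$ over $\bbf$ is $R$. The standard modules have classes $x^B$, and we write $L^\bbf_A$ for the classes of the simple modules \cite{KR}. In characteristic zero $L^\bbf_A=L_A$. Kleshchev and Ram conjectured that this holds for all fields, and Williamson \cite{Wi} showed that it does not. In general, the indecomposable projective modules correspond to the parity sheaves on the orbit closures \cite{Mk,Wi}, so that reduction modulo the characteristic gives
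\begin{equation}\label{reduction}
L_C\in L^\bbf_C+\sum_{A>C}\bbn L^\bbf_A.
\end{equation}

\begin{thm}\label{modular}
Let $B\le A$ be full. For every field $\bbf$ and all $m\ge1$,
\[
p_{mB,mA}(1)\le[x^{mB}:L^\bbf_{mA}]\le\nu_m.
\]
In particular, $\lim\frac1m\log[x^{mB}:L^\bbf_{mA}]=\rho(B,A)$ is independent of $\bbf$.
\end{thm}

\begin{proof}
The first inequality follows from \eqref{reduction}. For the second, note that $\Gamma=\bbz^\cS$. A null vector satisfies $e_{i-1,j}=e_{i,j+1}$ for all $(i,j)\in\cS$, where entries outside $\cT$ are zero. By induction on $i$, it is zero.

Fix $N$, let $H$ be deep and work modulo $\fm^{N+1}$. By (P4), the coefficient of $y^e$ in $\langle L^\bbf_H\rangle^{F^\pm}_H$ is the pairing of $L^\bbf_H$ with $m^\pm_{H+\partial e}$ at $v=1$. For a linear quiver this monomial is a product of divided powers of Chevalley generators, hence the class of a projective module. So these coefficients are nonnegative. By \eqref{reduction}, they are bounded by the coefficients of $\Lambda^\pm_H$, and so they vanish whenever the latter do. Since there is no nonzero null vector, the proof of Proposition \ref{local}(1) gives $\langle L^\bbf_H\rangle^F_H\equiv1$.

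Thus Proposition \ref{local}(2) holds for the basis $\{L^\bbf_A\}$. Its structure constants are composition multiplicities of induced modules, so every $\langle L^\bbf_C\rangle^F_C$ has nonnegative coefficients. The analogue of \eqref{upper} now gives the second inequality.
\end{proof}

\section{Quantum loop algebras of types $A$, $D$ and $E$}

Let $\mathfrak g$ be a simply-laced simple Lie algebra, with nodes $i$ and adjacency relation $i\sim j$, and let $q\in\mathbb C^\times$ be not a root of unity. A \emph{height function} is an integer vector $\xi$ with $|\xi_i-\xi_j|=1$ for $i\sim j$. Fix two height functions $\xi\le\xi'$ with $\xi\equiv\xi'\pmod2$, and put
\begin{gather*}
\cS=\{(i,r)\mid\xi_i\le r\le\xi'_i,\ r\equiv\xi_i\bmod2\},\qquad
\cT=\{(i,r)\mid(i,r-1),(i,r+1)\in\cS\},\\
\partial\ve_{i,r}=\sum_{j\sim i}\ve_{j,r}-\ve_{i,r-1}-\ve_{i,r+1},\qquad
\omega(A,d)=\sum_{(i,r)\in\cT}d_{i,r}(a_{i,r-1}-a_{i,r+1}).
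\end{gather*}
The map $\partial$ is injective, and we define the order on $\bbn^\cS$ by \eqref{order}. In the Grothendieck ring of $U_q(L\mathfrak g)$, let $x_{i,r}$ be the class of the $i$th fundamental module with spectral parameter $q^r$, and let $L_A$ be the class of the simple module with highest monomial $Y^A=\prod Y_{i,q^r}^{a_{i,r}}$. We identify $y_t$ with $Y^{\partial\ve_t}$, defined by the same formula also for $t\notin\cT$.

By \cite{FM}, every monomial of the $q$-character of $x_{i,r}$ other than $Y_{i,q^r}$ has the form
\begin{equation}\label{FM}
Y_{i,q^r}\,y_{i,r+1}\prod y_{j,r'},\qquad\text{with all }r'\ge\max\{r+2,\ r+1+\operatorname{dist}(i,j)\}.
\end{equation}
This and its mirror image under $r\mapsto-r$ show that, for $B\in\bbn^\cS$, the composition factors of the standard module $x^B$ are among the $L_A$ with $B\le A\in\bbn^\cS$. Let $F^+_{i,r}$ be the $q$-character of $x_{i,r}$, divided by $Y_{i,q^r}$, with $y_t=0$ for $t\notin\cT$. Define $F^-_{i,r}$ in the same way, after first replacing each $y_{j,r+c}$ by $y_{j,r-c}$.

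\begin{thm}\label{loop}
With these data, Theorem \ref{main}, Corollary \ref{uniform} and Proposition \ref{sharp} hold for the composition multiplicities $p_{B,A}(1)=[x^B:L_A]$.
\end{thm}

\begin{proof}
It suffices to verify (P1)--(P5). Property (P2) holds because the $L_A$ are classes of simple modules. Let $p_{B,A}(v)$ be Nakajima's polynomial, given by the stalks of the intersection complex of the stratum of $A$ in the graded quiver variety of $B$ \cite{Na01,Na04}. Then (P1) holds provided that the stratum is nonempty whenever $A=B+\partial d\in\bbn^\cS$. This is equivalent to the existence of a stable representation (see \cite[\S2.2]{LP}), that is, of complexes
\[
\mathbb C^{d_{i,r}}\longrightarrow\mathbb C^{b_{i,r-1}}\oplus\bigoplus_{j\sim i}\mathbb C^{d_{j,r-1}}\longrightarrow\mathbb C^{d_{i,r-2}},
\]
built from the arrows of the graded quiver, whose first maps are injective. They can be chosen successively for increasing $r$, since $a_{i,r-1}\ge0$ forces the kernel of the second map to have dimension at least $d_{i,r}$.

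Let $h^+_{B,A}$ and $g^+_{B,A}$ be the coefficients of $Y^A$ in the $v$-analogues of the $q$-characters of $x^B$ and $L_B$. Nakajima's theorem \cite{Na04} gives their positivity, (P3) and (P4). The $v$-analogue for $x^B$ is the normalised product of those of its fundamental factors in a quantum torus, ordered by spectral parameter (\cite{Na04,VV03}; see also \cite[\S5]{HL}). Explicitly, write $B=\sum_k\ve_{s_k}$ with the parameters $r$ weakly increasing and equal $s_k$ adjacent. Then
\[
h^+_{B,B+\partial d}=\sum_{\sum_ke_k=d}v^{\,\sum_{k<k'}\left(\omega(\ve_{s_{k'}},e_k)-\omega(\ve_{s_k},e_{k'})+\kappa(e_k,e_{k'})\right)}\prod_kf_{s_k,e_k},
\]
where $f_{s,e}$ is the coefficient of $Y^{\ve_s}y^e$ in the $v$-analogue for $x_s$, and $\kappa$ is a fixed bilinear form. The exponent equals
\[
\omega(B,d)-2\sum_{k'<k}\omega(\ve_{s_{k'}},e_k)-\sum_k\omega(\ve_{s_k},e_k)+\sum_{k<k'}\kappa(e_k,e_{k'}).
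\]
At most $|d|$ of the $e_k$ are nonzero, so the last two sums are bounded. If $e_k\ne0$ occurs in a nonzero term and $k'<k$, then \eqref{FM} shows that $\omega(\ve_{s_{k'}},e_k)$ is $1$ if $s_{k'}=s_k$ and is $0$ otherwise. So the second term is $-2\sum_{e_k\ne0}n_k$, where $n_k$ is the number of earlier copies of $s_k$. A term of $v^{-\omega(B,d)}h^+_{B,B+\partial d}$ therefore depends only on the list of triples $(s_k,n_k,e_k)$ with $e_k\neq0$, and only finitely many lists contribute to a given power of $v$. Every list occurs once the entries of $B$ are large. This proves (P5) for the sign $+$.

Transposing all arrows and replacing $r$ by $-r$ is an isomorphism of stratified graded quiver varieties. It preserves the $p_{B,A}$, changes the sign of $\omega$ and interchanges $F^+$ and $F^-$. This gives the sign $-$.
\end{proof}

For every Dynkin quiver $Q$, there is a choice of $\xi,\xi'$ for which the $x^B$ and the $L_A$ become, at $v=1$, the dual PBW basis of $Q$ and the dual canonical basis \cite{HL}. So Theorem \ref{loop} gives the asymptotic formula for the canonical bases of all Dynkin quivers.

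\appendix
\section{Coefficients of large powers}

The following form of Cram\'er's theorem was used in the proof of Theorem \ref{main}.

\begin{lem}\label{powers}
Let $G=\sum\gamma_ey^e\in\bbn[[y_1,\ldots,y_r]]$ and $d\in\bbn^r$. Suppose that, for large $j$, the coefficients of $G^j$ at $jd$ and at all $jd\pm\ve_t$ are nonzero, and that $\lambda=\lim\frac1j\log[y^{jd}]G^j$ is finite. Then
\[
\lambda=\min_{y\in\bbr^r_{>0}}\log\big(G(y)/y^d\big).
\]
If $G_N$ is the part of $G$ of degree at most $N$, then the corresponding minima $\lambda_N$ for $G_N$ exist for large $N$ and increase to $\lambda$.
\end{lem}

\begin{proof}
Clearly $\lambda\le\log(G(y)/y^d)$ for all $y>0$. The assumption implies that $d$ is an interior point of the convex hull of the support of $G$, and hence of that of $G_N$ for large $N$. So $G_N(y)/y^d$ has compact sublevel sets in $\bbr^r_{>0}$. At a minimising point $y$, the probability vector $\pi_e=\gamma_ey^e/G_N(y)$ has mean $d$. Approximate $\pi$ by rational probability vectors $\pi'$ on the support of $G_N$ with mean exactly $d$. For $j$ with $j\pi'$ integral, the coefficient $[y^{jd}]G^j$ is at least $j!\prod_e\gamma_e^{j\pi'_e}/(j\pi'_e)!$. Stirling's formula gives $\lambda\ge\sum\pi'_e\log(\gamma_e/\pi'_e)$, and the right hand side tends to $\lambda_N$ as $\pi'\to\pi$.

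Thus $\lambda_\infty=\lim\lambda_N\le\lambda$. The sets $\{y>0\mid\log(G_N(y)/y^d)\le\lambda_\infty\}$ are compact, nonempty and decreasing. At a common point we have $\log(G(y)/y^d)\le\lambda_\infty\le\lambda$, so both inequalities are equalities.
\end{proof}

\end{document}
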